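\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\sL}{\mathcal L}
\newcommand{\sR}{\mathcal R}
\newcommand{\sF}{\mathcal F}
\newcommand{\sK}{\mathcal K}
\newcommand{\sH}{\mathcal H}
\newcommand{\sU}{\mathcal U}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\epsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}

\title{The Fredholm weights and the index of elliptic operators\\ on quasi-asymptotically conical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

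\begin{document}
\maketitle

\begin{abstract}
We determine all weights for which a generalized Laplacian $\nabla^*\nabla+\sR$ with conic asymptotics is Fredholm on a quasi-asymptotically conical (QAC) space of arbitrary depth, and we compute its index. No lower bound of $\sR$ by a model potential is assumed, and the answer is the same in all $L^p$ Sobolev spaces and in H\"older spaces. The sufficient condition of Degeratu and Mazzeo is thus replaced by a necessary and sufficient one. The proof rests on a Fredholm criterion and a relative index theorem for elliptic systems of any order, and it also gives the exact weights for Dirac operators.
\end{abstract}

\section{Introduction}
Let $(Z,g)$ be an $n$-dimensional manifold which is asymptotic to a cone with smooth cross-section, and let $\rho$ be its radial function. The Fredholm theory of a generalized Laplacian $\sL=\nabla^*\nabla+\sR$ with conic asymptotics on $Z$ is completely known \cite{LM,Me}. On sections growing like $\rho^\delta$, it is Fredholm exactly when $\delta$ is not the real part of an indicial root, and its index jumps by the number of roots crossed. The sign of $\sR$ is irrelevant.

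The QAC spaces were introduced by Degeratu and Mazzeo \cite{DM} as a Riemannian version of the QALE manifolds of Joyce \cite{Jo}. Their tangent cone at infinity has a stratified cross-section. Along its singular strata, $Z$ resembles products $\RR^{n-m_j}\times F$, $0\le j<k$, where the \emph{fibre} $F$ is a QAC space of depth $j$ and dimension $m_j$. The strata carry weight functions $w_1,\dots,w_k$, and the mapping of interest is
\begin{equation}\label{map}
\sL\colon \rho^{\delta+\frac n2}w^{\tau+\frac\nu2}H^2(Z;E)\longrightarrow \rho^{\delta+\frac n2-2}w^{\tau+\frac\nu2-\underline2}L^2(Z;E),
\end{equation}
where $\nu=(m_0,m_1-m_0,\dots,m_{k-1}-m_{k-2})$ and $\underline2=(2,0,\dots,0)$. The main theorem of \cite{DM} assumes that $\sR\ge-\Delta h/h$ near infinity, with $h=\rho^{a/2}w^{b/2}$ and $\Delta\ge0$. It gives the Fredholm property when $2-n-\frac a2<\delta<\frac a2$ and $\tau$ lies between $\underline 2-\nu-\frac b2$ and $\frac b2$. This leaves open the other weights, the operators which admit no such scalar comparison, and the index.

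We settle these three questions. The operator $\sL$ induces an operator $\sL_F$ on each fibre. A \emph{zero mode} of $\sL_F$ is a nonzero solution of $\sL_Fv=0$ with $v/\rho_0\in L^2(F)$, where $\rho_0=\rho w_1$ is the smoothed distance to the singular set. On a tangent cone of dimension $m$ the operator becomes $-\partial_r^2-\frac{m-1}r\partial_r+r^{-2}A$, with $A$ acting on the regular part of the cross-section. Let $\lambda_0(F)$ be the infimum of the Rayleigh quotient of $A$ on compactly supported sections, for the cone of $F$. Put
\[
\mu(F)=\max\Big\{0,\ \lambda_0(F)+\tfrac{(m_j-2)^2}4\Big\}^{1/2},\qquad \mu_j=\inf\{\mu(F): F\text{ a fibre of depth }j\}.
\]
Finally, let $\lambda_i$ be the eigenvalues, with multiplicity, of the Friedrichs extension of $A$ for the cone of $Z$ itself. The \emph{indicial roots} are the solutions of $\zeta(\zeta+n-2)=\lambda_i$.

\begin{theorem}\label{main}
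Let $\sL=\nabla^*\nabla+\sR$ be an asymptotically conic generalized Laplacian on a QAC space of depth $k$. Then \eqref{map} is Fredholm if and only if
\begin{itemize}
\item[(a)] every $\sL_F$ is nonnegative and has no zero mode;
\item[(b)] $\big|\tau_1+\dots+\tau_{j+1}+\frac{m_j-2}2\big|<\mu_j$ for $0\le j<k$;
\item[(c)] $\delta$ is not the real part of an indicial root.
\end{itemize}
Under (a) and (b), $A$ is semibounded with discrete spectrum, so (c) excludes a discrete set. When all three conditions hold,
\[
\ind\sL=\sgn\big(\delta+\tfrac{n-2}2\big)\cdot\#\{i:\lambda_i<\delta(\delta+n-2)\}.
\]
The same is true in the weighted $L^p$ Sobolev spaces and H\"older spaces of any order. The kernel and cokernel depend neither on this choice nor on $\tau$.
\end{theorem}

``Asymptotically conic'' means that the connection and $\sR$ converge along with the metric (\S\ref{ops}). No rate is required, and the condition holds for the geometric Laplacians on tensors. The analogue for Dirac operators is Theorem~\ref{dirac}. For potentials which are only bounded below as in \cite{DM}, and need not converge, Corollary~\ref{cor:V} gives the optimal range of $\tau$.

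We use neither heat kernels nor a calculus of operators adapted to the strata. We first show, for elliptic systems of any order, that the Fredholm property is equivalent to Liouville theorems on the limits of $Z$ at infinity (Theorem~\ref{crit}). Estimates in supremum norms come from a blow-up argument. Duality and interpolation transfer them to every $L^p$, because the natural measure grows subexponentially. A relative index theorem follows (Theorem~\ref{rel}). For Laplace and Dirac operators, an induction on the depth then reduces the Liouville theorems to Bessel's equation.

Several of the ingredients are borrowed. Blow-up proofs of weighted estimates are standard in gluing theory; see for instance \cite{Wa}. Testing the Fredholm property on limits is the method of limit operators \cite{RRS,CNQ}, and the reduction to Bessel operators comes from edge theory \cite{Ma}. The closest earlier results beyond \cite{DM} are those of Hintz \cite{Hi} and of Kottke and Rochon \cite{KR}. We compare them with ours in \S\ref{prev}.

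\section{QAC geometry}
We write $f_1\preceq f_2$ if $f_1\le Cf_2$, and $f_1\asymp f_2$ if also $f_2\preceq f_1$. Throughout, $\chi$ is a smooth cutoff equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\subsection{Scaled manifolds and their limits}
A \emph{scaled manifold} is a Riemannian manifold $(M,g)$ with a smooth function $\ell>0$ such that $\hat g=\ell^{-2}g$ is complete with bounded geometry and $d\log\ell$ is tame. Here \emph{tame} means bounded, together with all covariant derivatives, with respect to $\hat g$. Balls $B(z,N)$ and derivative bounds refer to $\hat g$. Bundles are Hermitian, with unitary connections of tame curvature. A \emph{weight} is a smooth function $W>0$ with $d\log W$ tame. An operator $L$ of order $q\ge1$ is \emph{uniformly elliptic} if
\[
P=\ell^qL
\]
has tame coefficients and its symbol is uniformly invertible on the unit cosphere bundle of $\hat g$.

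Given points $z_i$, a subsequence of $(M,\ell(z_i)^{-2}g,z_i)$ converges smoothly, together with the bundles, $\ell/\ell(z_i)$, $\ell(z_i)^qL$ and $W/W(z_i)$. We call the result a \emph{limit}, and keep the names $\ell,L,W$ on it. It is a limit \emph{at infinity} if $z_i$ leaves every compact set. By a diagonal argument, a limit of a limit at infinity is again one.

\subsection{The class of spaces}
We take as the definition the asymptotic properties which the construction in \cite[\S2]{DM} provides.

\begin{definition}\label{qac}
Fix positive integers $m_0,\dots,m_k=n$. A \emph{QAC space of depth $k$} is a connected noncompact $n$-manifold $(Z,g)$ with smooth functions $1\preceq\rho_0\preceq\dots\preceq\rho_k=\rho$, where $\rho$ is proper, and with sets of fibres $\sF_j$, $0\le j<k$. Each $F\in\sF_j$ is a QAC space of depth $j$ and dimension $m_j<n$, whose own fibres of depth $l$ lie in $\sF_l$. We require the following.
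\begin{itemize}
\item[(Q1)] $Z$ is scaled by $\ell=\rho_0$, and each $\ell^{-1}d\rho_j$ is tame.
\item[(Q2)] There is a cone $C_Z=((0,\infty)\times Y,\,dr^2+r^2g_Y)$ with functions $\rho_j=rs_j$, where $s_k\asymp1$, $Y$ is scaled by $s_0$, and $1/s_0$ is proper on $Y$. There are embeddings $\Phi_R$ into $Z$ of open sets exhausting $C_Z$, such that $R^{-2}\Phi_R^*g$ and $R^{-1}\Phi_R^*\rho_j$ converge smoothly to the data on $C_Z$ as $R\to\infty$. For each $N$, the image of some fixed compact set contains $\{\rho_0\ge R/N,\ \rho\le NR\}$ for all large $R$.
\item[(Q3)] Suppose that $\rho_j/\rho_0$ is bounded and $\rho_{j+1}/\rho_0\to\infty$ along $z_i$. Then each limit along $z_i$ is, up to scale, $\RR^{n-m_j}\times F$ or a component of $\RR^{n-m_j}\times C_F$, for some $F\in\sF_j$. The rescaled $\rho_0,\dots,\rho_j$ converge to the functions on the second factor. Every $\RR^{n-m_j}\times F$ occurs.
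\item[(Q4)] Let $d\mm=\rho^{-n}\prod_{j<k}(\rho_j/\rho_{j+1})^{-m_j}dV_g$. On $C_Z$ write the same expression as $r^{-1}dr\,d\mm_Y$. Then $\int_Z\rho^{-\e}d\mm$ and $\int_Ys_0^\e\,d\mm_Y$ are finite for all $\e>0$.
\end{itemize}
\end{definition}

In the notation of \cite{DM}, $Y$ is the regular part of $Y_0$, the fibres are the spaces $Z^{(j)}$, $\rho_j$ is a smoothing of $\rho w_{j+1}$, and $d\mm=\rho^{-n}w^{-\nu}dV_g$. Error terms in the metric are understood to decay with their derivatives. Then (Q2) is the convergence to the tangent cone. Property (Q3) holds because $g$ is modelled near a stratum on the product of the cone over that stratum with $Z^{(j)}$, and the first factor becomes flat in the limit. On the compactification of \cite{CDR}, $\hat g$ is a Qb metric and $\mm$ is a $b$-density, which gives (Q1) and (Q4). Strata which are not linearly ordered can be listed in any order compatible with incidence. For this reason we allow $\sF_j=\emptyset$, and then set $\mu_j=\infty$.

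The limits in (Q3) are said to have \emph{level} $j$. By (Q2), the remaining limits at infinity are the components of $C_Z$, and these have level $k$. So every limit at infinity is a product $\RR^d_y\times X_x$, with $d\ge1$ unless the level is $k$. Each component of $\RR^{n-m_j}\times C_F$ occurs, since it is a limit of $\RR^{n-m_j}\times F$.

By (Q4), a QAC space, its cone and its cross-section each carry an \emph{exhaustion}. This is a proper function $\varphi$, bounded below, with $d\varphi$ tame and
\begin{equation}\label{subexp}
\int e^{-\e\varphi}\,d\mm<\infty\qquad\text{for all }\e>0.
\end{equation}
One takes $\log\rho$, $\log(r+r^{-1})-\log s_0$ and $-\log s_0$, respectively.

\subsection{Operators}\label{ops}
A uniformly elliptic operator $L$ on $Z$ is \emph{asymptotically conic} if two conditions hold. First, $R^q\Phi_R^*L$ converges, under bundle identifications covering $\Phi_R$, to an operator homogeneous of degree $-q$. Second, each limit in (Q3) is invariant under translations in $y$, and is homogeneous if $X$ is a cone. The limiting bundles and connections are required to be pulled back from $X$, and from the cross-section if $X$ is a cone.

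For a generalized Laplacian, with $\sR$ self-adjoint, we use the term in the following more specific sense. Definition~\ref{qac} is to hold with the data $(E,\nabla,\sR)$ attached to $Z$ and to each fibre. On products the data are pulled back from $X$, and on cones $r^2\sR$ is independent of $r$. The limits of $\sL$ are then $\Delta_y+\sL_X$. For the Dirac operator $D$ of a Clifford module with compatible connection, we attach the data $(E,\nabla,c)$ in the same way. The limits are then $\sum c(dy_a)\partial_{y_a}+D_X$.

\subsection{Function spaces}\label{spaces}
Put $\sigma_j=\tau_1+\dots+\tau_{j+1}$ for $j<k$, and $\sigma_k=\delta$. Then
\[
\rho^\delta w^\tau=W_\sigma:=\rho^{\sigma_k}\prod_{j<k}(\rho_j/\rho_{j+1})^{\sigma_j}.
\]
By (Q1), $\rho_l/\rho_l(z_i)\to1$ on a limit of level $j<l$. So on such a limit $W_\sigma$ becomes a multiple of the weight on $X$ with parameters $\sigma_0,\dots,\sigma_j$, and $d\mm$ becomes a multiple of $dy\,d\mm_X$. On a cross-section, $W_\sigma$ denotes the restriction to $r=1$. For an operator of order $q$, define
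\[
\sigma_j^*=q-m_j-\sigma_j,\qquad \beta_j=\sigma_j+\tfrac{m_j-q}2 .
\]
Thus $\sigma\mapsto\sigma^*$ changes the sign of $\beta$, and we call its fixed point $\sigma^\circ$. We have $d\mm=W_\sigma W_{\sigma^*}\ell^{-q}dV_g$, both on $Z$ and on $Y$.

For $1\le p\le\infty$ let $L^p_W=W L^p(\mm)$, with norm $\|\cdot\|_{p,W}$, and abbreviate $\|\cdot\|_{\infty,W}$ to $\|\cdot\|_W$. Let $X^p_W=\{u\in L^p_W:Pu\in L^p_W\}$, with the graph norm. We study
\begin{equation}\label{Pmap}
P\colon X^p_W\longrightarrow L^p_W .
\end{equation}
For $p=q=2$ and $W=W_\sigma$, this is \eqref{map} multiplied by $\ell^2$.

We use the standard uniform elliptic estimates on manifolds of bounded geometry \cite{Sh}. In particular $P$ has a parametrix $Q$, supported within bounded distance of the diagonal, for which $PQ-I$ and $QP-I$ have tame kernels. It follows that the kernel and cokernel of \eqref{Pmap} are those of $P$ acting on sections with all derivatives in $L^p_W$. The same holds for the weighted Sobolev spaces of $\hat g$ of any order when $1<p<\infty$, and for its weighted H\"older spaces when $p=\infty$. So it suffices to treat \eqref{Pmap}.

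\section{Weighted estimates}
In this section $L$ is a uniformly elliptic operator on a scaled manifold $M$.

\subsection{Estimates in supremum norms}
We say that $L$ is \emph{$W$-controlled on $U\subset M$} if there are constants $N,C$ such that
\begin{equation}\label{ctrl}
\frac{|u(z)|}{W(z)}\le\frac14\sup_{B(z,N)}\frac{|u|}W+C\sup_{B(z,N)}\frac{|Pu|}W
\end{equation}
for all $z\in U$, whenever $u$ and $Pu$ are locally bounded. If $M\setminus U$ is compact, $L$ is $W$-controlled \emph{at infinity}.

\begin{lemma}\label{blow}
Let $U_1\supset U_2\supset\cdots$. Suppose that no limit along points $z_i\in U_i$ carries a nonzero solution of $Lu=0$ which is $O(W)$. Then $L$ is $W$-controlled on some $U_i$.
\end{lemma}
\begin{proof}
Otherwise \eqref{ctrl} fails with $N=C=i$ at some $z_i\in U_i$. This gives sections with $|u_i(z_i)|=1$ such that, on $B(z_i,i)$, we have $|u_i|\le4W/W(z_i)$ and $|Pu_i|\le i^{-1}W/W(z_i)$. By elliptic estimates, a subsequence converges locally uniformly to a nonzero solution which is $O(W)$.
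\end{proof}

\begin{lemma}\label{shift}
(i) Let $L$ be $W$-controlled on $U$. There are $\eta,C>0$ with the following property. If $W_a,W_b$ are weights with $|d\log(W_a/W)|\le\eta$ and $|d\log(W_b/W)|\le\eta$, then every $u\in L^\infty_{W_a}$ with $Pu\in L^\infty_{W_b}$ satisfies
\[
\|u\|_{W_b}\le C\|Pu\|_{W_b}+\sup_{M\setminus U}|u|/W_b .
\]
(ii) Let $W_t=W_0^{1-t}W_1^t$, and let $L$ be $W_t$-controlled on $U_t$ for each $t\in[0,1]$. Suppose that $u\in L^\infty_{W_0}$, that $Pu$ is bounded with compact support, and that $|u|\preceq W_{t'}$ on $M\setminus U_t$ for each $t,t'$. Then $u\in L^\infty_{W_1}$.
\end{lemma}
\begin{proof}
Take $\eta=N^{-1}\log2$ and $W'=W_b+\e W_a$. On $B(z,N)$, the ratio $W'/W$ is within a factor $2$ of its value at $z$. So \eqref{ctrl} gives $|u|/W'\le\frac12\|u\|_{W'}+2C\|Pu\|_{W_b}$ on $U$. Since $\|u\|_{W'}$ is finite, we may absorb the first term and then let $\e\to0$. This proves (i). By (i), the set of $t$ with $u\in L^\infty_{W_t}$ is open and closed, which proves (ii).
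\end{proof}

\subsection{From $L^\infty$ to $L^p$}\label{Lp}
Now fix weights $W,W^*$ and put $d\mm=WW^*\ell^{-q}dV_g$. Assume that there is an exhaustion $\varphi$ satisfying \eqref{subexp}. The pairing $(u,v)=\int\langle u,v\rangle\ell^{-q}dV_g$ puts $L^p_W$ in duality with $L^{p'}_{W^*}$, and the formal adjoint of $P$ for this pairing is $P^\dagger=\ell^qL^*$. Let $\sK$ be the kernel of $L$ in $L^\infty_W$, and $\sK^*$ the kernel of $L^*$ in $L^\infty_{W^*}$.

Suppose that $L$ is $W$-controlled at infinity and that $L^*$ is $W^*$-controlled at infinity. Lemma~\ref{shift} gives a compact set $K$ with
\begin{equation}\label{apriori}
\|u\|_W\le C\Big(\|Pu\|_W+\sup_K|u|\Big),\qquad u\in X^\infty_W .
\end{equation}
Restriction to $K$ is compact, so $\dim\sK<\infty$ and $P(X^\infty_W)$ is closed. The same holds for $P^\dagger$.

If $v\in L^\infty_{W^*}$ and $P^\dagger v\in C_c^\infty$, then Lemma~\ref{shift}(i) shows that $v$ and its derivatives are $O(W^*e^{-\eta\varphi})$ for some $\eta>0$. Inserting the cutoffs $\chi(\varphi-N)$ and using \eqref{subexp}, we obtain for such $v$
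\begin{equation}\label{green}
(Pu,v)=(u,P^\dagger v)\qquad\text{for all }u\in X^p_W,\ 1\le p\le\infty .
\end{equation}
Symmetrically, elements of $\sK$ are $O(We^{-\eta\varphi})$, and so lie in every $L^p_W$. Consider the solvability condition
\begin{itemize}
\item[(S)] Every bounded, compactly supported $f$ orthogonal to $\sK^*$ lies in $P(X^\infty_W)$, and the symmetric statement holds for $P^\dagger$.
\end{itemize}

\begin{proposition}\label{allp}
If (S) holds, then for every $1\le p\le\infty$ the map \eqref{Pmap} has kernel $\sK$, and its range is the annihilator of $\sK^*$. In particular it is Fredholm.
\end{proposition}
\begin{proof}
Choose bases $\phi_a$ of $\sK$ and $\psi_b$ of $\sK^*$, and families $\phi_a',\psi_b'\in C_c^\infty$ dual to them. Put $\Pi u=\sum(u,\phi_a')\phi_a$ and $\Pi'f=\sum(f,\psi_b)\psi_b'$. For bounded $f$ of compact support, let $Gf\in X^\infty_W$ be the unique solution of
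\[
PGf=f-\Pi'f,\qquad\Pi Gf=0 .
\]
Since the range of $P$ is closed, $\|Gf\|_W\le C\|f\|_W$. Define $G^\dagger$ in the same way for $P^\dagger$, using the adjoint projections. By \eqref{green}, $(Gf,f')=(f,G^\dagger f')$ for $f'\in C_c^\infty$. The $L^\infty_{W^*}$ bound for $G^\dagger$ therefore gives an $L^1_W$ bound for $G$. By the Riesz--Thorin theorem, $G$ is bounded in every $L^p_W$ norm.

Approximate $f\in L^p_W$ by compactly supported sections, in norm if $p<\infty$ and boundedly and pointwise if $p=\infty$. In the limit we find that $f-\Pi'f\in P(X^p_W)$. Together with \eqref{green}, this identifies the range. Finally, let $u\in L^p_W$ with $Pu=0$. By (S) and \eqref{green}, $(u,f')=0$ for all $f'\in C_c^\infty$ orthogonal to $\sK$. Hence $u\in\sK$.
\end{proof}

If $L=L^*$ and $W=W^*$, then $L^2_W=\ell^{q/2}L^2(dV_g)$, and $P$ is self-adjoint on this space with domain $X^2_W$.

\begin{lemma}\label{sa}
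Let $L=L^*$ and $W=W^*$.
\begin{itemize}
\item[(i)] If $L$ is $W$-controlled at infinity and \eqref{Pmap} has index zero for $p=\infty$, then (S) holds.
\item[(ii)] That index is zero if $L+\ii t\ell^{-q}$ is $W$-controlled at infinity for every $t\ge0$.
\item[(iii)] Let $L$ be a generalized Laplacian, and let $P+t$ be Fredholm on $L^2_W$ for all $t\ge0$. Then there are $c,C>0$ and a compact set $K$ such that
\[
\int\langle Lu,u\rangle\,dV_g\ge c\int\ell^{-2}|u|^2dV_g-C\int_K|u|^2dV_g,\qquad u\in C_c^\infty .
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) By \eqref{green}, the range lies in the annihilator of $\sK$. Both have codimension $\dim\sK$, so they are equal.

(ii) By \eqref{apriori}, $P+\ii t$ is a continuous path of semi-Fredholm operators. It suffices to show that it is invertible for large $t$, and we use the Combes--Thomas argument. Its inverse on $L^2_W$ has norm $O(t^{-1/q})$ as a map into the Sobolev space of order $q-1$. Fix $\Lambda$, and let $\psi_z$ be a smoothing of $\Lambda\operatorname{dist}(z,\cdot)$. Conjugation by $e^{\psi_z}$ changes $P$ by a tame operator of order $q-1$. So for large $t$, $P+\ii t$ is invertible on $e^{\psi_z}L^2_W$, uniformly in $z$. If $\Lambda$ exceeds the exponential growth rate of $\mm$ on balls, this space contains $L^\infty_W$. The local elliptic estimate at $z$ then gives $|u(z)|\preceq W(z)\|(P+\ii t)u\|_W$, and invertibility on $L^\infty_W$ follows.

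(iii) The operator $P$ is bounded below, and its essential spectrum lies in $(2c,\infty)$ for some $c>0$. So its spectral projection $\Pi$ for $(-\infty,2c]$ has finite rank, and $(Pu,u)\ge2c\|u\|^2-C\|\Pi u\|^2$ in the norm of $L^2_W$. For any $\e>0$ and a large enough $K$, we have $\|\Pi u\|\le\e\|u\|+\|1_Ku\|$. The inequality follows.
\end{proof}

\section{Fredholm theorems for elliptic systems}
We return to a QAC space $Z$. A solution on a limit $\RR^d\times X$ is \emph{separated} if it has the form $e^{\ii y\cdot\xi}v(x)$ with $\xi\in\RR^d$. When $d=0$, every solution is separated.

\begin{theorem}\label{crit}
Let $L$ be an asymptotically conic elliptic operator, and let $W=W_\sigma$ and $W^*=W_{\sigma^*}$. The following are equivalent.
\begin{itemize}
\item[(1)] The map \eqref{Pmap} is Fredholm for some $p\in[1,\infty]$.
\item[(2)] It is Fredholm for every $p\in[1,\infty]$.
\item[(3)] No limit of $L$ at infinity has a nonzero solution which is $O(W)$, and no limit of $L^*$ at infinity has one which is $O(W^*)$.
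\item[(4)] Statement (3) holds for separated solutions.
\end{itemize}
In this case the kernel is $\sK$ and the range is the annihilator of $\sK^*$, for every $p$. The set of such $\sigma$ is open, and $\sK,\sK^*$ are locally constant on it.
\end{theorem}

\subsection{Sufficiency}
\begin{proposition}\label{suff}
Let $L$ be any uniformly elliptic operator on $Z$ which satisfies (3). Then the conclusion of Proposition~\ref{allp} holds.
\end{proposition}
\begin{proof}
By Lemma~\ref{blow}, $L$ and $L^*$ are controlled at infinity. By symmetry it suffices to verify the first half of (S). Let $f$ be as there. Since $P^\dagger$ has closed range and $f$ is orthogonal to its kernel,
\[
|(f,v)|\le C_f\|P^\dagger v\|_{W^*},\qquad v\in C_c^\infty .
\]
The Hahn--Banach and Riesz theorems give a measure $u$ with $Pu=f$. By elliptic regularity it is a continuous section, and $\int|u|W^{-1}d\mm<\infty$.

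We have $\mm(B(z,1))\asymp\prod_{j<k}(\rho_j/\rho_{j+1})^{n-m_j}$. So interior estimates give $|u|\preceq(\rho/\rho_0)^TW$ for some $T\ge0$. In particular $u\in L^\infty_{\rho^TW}$, and $|u|\preceq W$ on each set $\{\rho_0/\rho\ge\e\}$. On limits of level less than $k$, the factor $\rho^t$ becomes constant. Hence, by Lemma~\ref{blow}, for each $t$ the operator $L$ is $\rho^tW$-controlled on some set $\{\rho_0/\rho<\e_t\}$. Lemma~\ref{shift}(ii), applied to the path from $\rho^TW$ to $W$, gives $u\in L^\infty_W$.
\end{proof}

The next lemma adapts Beurling's classical way of extracting an exponential from the translates of a bounded function.

\begin{lemma}\label{sep}
Let $L$ be asymptotically conic. If a limit of level $j$ has a nonzero solution which is $O(W_\sigma)$, then some limit of level at most $j$ has such a solution which is separated.
\end{lemma}
\begin{proof}
We may assume that $j$ is minimal and $j<k$. Let $u$ be the solution, on $\RR^d\times X$. If its Fourier transform in $y$ is supported at $0$, then $u$ is a bounded polynomial in $y$, hence independent of $y$.

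Otherwise choose $\xi\ne0$ in the support. Convolving in $y$ with Schwartz functions gives nonzero solutions $u_i$ whose Fourier support lies within $1/i$ of $\xi$. Normalize and translate them so that $\|u_i\|_W=1$ and $|u_i|\ge W/2$ at a point $(0,x_i)$. Bernstein's inequality and the elliptic estimate give
\[
|(\partial_y-\ii\xi)u_i|\le CW/i,\qquad|\partial_yu_i|\le CW/\ell .
\]
Since $\xi\ne0$, it follows that $\ell(x_i)$ is bounded. The $u_i$ subconverge to a nonzero $O(W)$ solution on a limit along $(0,x_i)$. By the minimality of $j$, the ratio $\rho_j/\rho_0$ is bounded along the subsequence. So either $X$ is a fibre and the $x_i$ stay in a compact set, or $X$ is a cone and their dilates by $\ell(x_i)^{-1}$ do. In both cases the limit is again $\RR^d\times X$, up to scale. The limiting solution satisfies $\partial_yu=\ii\xi'u$ with $\xi'=\lim\ell(x_i)\xi$.
\end{proof}

\subsection{Necessity}
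\begin{lemma}\label{folner}
Suppose that on a limit $\RR^d\times X$ we have $\|u\|_{p,W}\le C\|Pu\|_{p,W}$ for all $u\in C_c^\infty$. Then this limit has no nonzero separated solution which is $O(W)$.
\end{lemma}
\begin{proof}
Let $u=e^{\ii y\cdot\xi}v$ be such a solution. Let $\varphi$ be the exhaustion of $X$, and let $a(T)$ be the $L^p_W(X)$ norm of $v$ over $\{\varphi\le T\}$. By \eqref{subexp}, $a(T)$ grows subexponentially. Apply the estimate to
\[
\chi(|y|/N)\,\chi\big((\varphi-T)/S\big)\,u,\qquad S\ge1 .
\]
When $N$ is large in terms of $S$ and $T$, all derivatives of the cutoff are $O(1/S)$. The derivatives of $u$ on a set are bounded in $L^p_W$ by $u$ on its unit neighbourhood, and $|u|$ is independent of $y$. After dividing by $N^{d/p}$ we obtain
\[
a(T)\le C'S^{-1}a(T+2S+C'),
\]
with $C'$ independent of $S$ and $T$. For $S\ge2C'$ this forces exponential growth, unless $v=0$.
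\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
Lemma~\ref{sep} shows that (4) implies (3), and Proposition~\ref{suff} that (3) implies (2). Trivially (2) implies (1).

Assume (1). We claim that there is a compact set $K$ such that
\[
\|u\|_{p,W}\le C\|Pu\|_{p,W},\qquad\|v\|_{p',W^*}\le C\|P^\dagger v\|_{p',W^*}
\]
for $u,v\in C_c^\infty(Z\setminus K)$. If the first estimate fails for every $K$ and $C$, there are disjointly supported $u_i$ of norm one with $Pu_i\to0$. No subsequence converges, which is impossible for a Fredholm operator. If the second fails, the same reasoning applies to the Banach adjoint of \eqref{Pmap}, because $L^{p'}_{W^*}$ embeds isometrically in the dual of $L^p_W$. Both estimates pass to every limit at infinity, and Lemma~\ref{folner} gives (4).

The set of Fredholm weights is open, because the coefficients of $W_\sigma^{-1}PW_\sigma$ depend continuously on $\sigma$. The local constancy of $\sK$ and $\sK^*$ follows from Lemma~\ref{shift}(i).
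\end{proof}

\subsection{The relative index}
\begin{theorem}\label{rel}
Let $L$ be asymptotically conic and Fredholm for two weights $W_1,W_2$, with the same $\sigma_0,\dots,\sigma_{k-1}$ and with $\delta_1<\delta_2$. Let $\sH$ be the space of solutions on $C_Z$ which are $O(W_1+W_2)$. Then the indices satisfy $\ind_2-\ind_1=\dim\sH$.
\end{theorem}
\begin{proof}
Work with $p=\infty$. Put $X_a=X^\infty_{W_a}$ and $\widetilde X=\{u\in X_2:Pu\in L^\infty_{W_1}\}$. Compactly supported sections span the cokernels of $P$ on both $X_1$ and $X_2$. Therefore $P\colon\widetilde X\to L^\infty_{W_1}$ has index $\ind_2$, so that
\[
\ind_2-\ind_1=\dim\widetilde X/X_1 .
\]
For the same reason, each class in this quotient has a representative $u$ with $Pu\in C_c^\infty$.

Set $V=W_1+W_2$ on $C_Z$ and $V_R=W_1+R^{\delta_1-\delta_2}W_2$ on $Z$. Then $R^{-\delta_1}\Phi_R^*V_R\to V$. On each limit of $C_Z$ at infinity, $V$ becomes a multiple of $W_1$ or of $W_2$. So $L$ is $V$-controlled at infinity on $C_Z$. As in \S\ref{Lp}, $\sH$ is finite dimensional, and its elements are $O(Ve^{-\eta\varphi})$ with all derivatives.

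\emph{Upper bound.} Suppose that $\sU\subset\widetilde X$ has dimension $\dim\sH+1$, that $\sU\cap X_1=0$, and that $P\sU\subset C_c^\infty$. Choose $\dim\sH$ point evaluations of components on $C_Z$ which separate $\sH$. For large $R$, pick $u_R\in\sU$ with $\|u_R\|_{V_R}=1$ such that these evaluations vanish on $\Phi_R^*u_R$.

Then $u_R\to0$ in $\sU$. Otherwise, since $V_R\to W_1$ pointwise, a normalized subsequence would converge to a nonzero element of $\sU\cap X_1$. So points $z_R$ at which $|u_R|\ge V_R/2$ tend to infinity, and the $u_R$ yield a nonzero solution on a limit along them. If $\rho_0/\rho\to0$, or if $\rho/R$ tends to $0$ or $\infty$, along a subsequence, this solution is $O(W_1)$ or $O(W_2)$, contrary to Theorem~\ref{crit}. Hence by (Q2) the points $\Phi_R^{-1}(z_R)$ stay in a compact set, and $R^{-\delta_1}\Phi_R^*u_R$ subconverges to a nonzero element of $\sH$. All the chosen evaluations vanish on it, which is a contradiction.

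\emph{Lower bound.} Fix $\e>0$. For $h\in\sH$, let $u_h$ be the transplant of $R^{\delta_1}\chi(\varphi-N)h$ to $Z$ by $\Phi_R$. Choose $N$, and then $R$, large. Then $u_h$ vanishes on the set $K$ in \eqref{apriori} for $W_1$. Moreover, whenever $\|h\|_V=1$,
\[
\|u_h\|_{V_R}\ge\tfrac12,\qquad\|Pu_h\|_{V_R}\le\e .
\]
Write $Pu_h=f_1+f_2$ with $f_1=(W_1/V_R)Pu_h$. Then $\|f_1\|_{W_1}\le\e$ and $\|f_2\|_{W_2}\le\e R^{\delta_1-\delta_2}$. Let $G_a,\Pi_a'$ be the operators in the proof of Proposition~\ref{allp} for the weight $W_a$, and put $e_h=G_1f_1+G_2f_2$. With $C$ independent of $\e$, $N$ and $R$,
\[
\|e_h\|_{V_R}\le C\e,\qquad P(u_h-e_h)=\Pi_1'f_1+\Pi_2'f_2,\qquad\|P(u_h-e_h)\|_{W_1}\le C\e .
\]
In particular $u_h-e_h\in\widetilde X$. If it lies in $X_1$, then \eqref{apriori} gives $\|u_h-e_h\|_{W_1}\le C\e$. Since $V_R\ge W_1$, this implies $\frac12\le C\e$. So for small $\e$ the linear map $h\mapsto u_h-e_h$ embeds $\sH$ in $\widetilde X/X_1$.
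\end{proof}

\section{Laplace and Dirac operators}
Now let $L$ be an asymptotically conic generalized Laplacian $\sL$ (so $q=2$) or Dirac operator $D$ (so $q=1$). In both cases $L=L^*$. On a cone of dimension $m$,
\[
\sL=-\partial_r^2-\tfrac{m-1}r\partial_r+r^{-2}A,\qquad D=c(dr)\big(\partial_r+\tfrac{m-1}{2r}-r^{-1}A\big).
\]
Here $A$ is formally self-adjoint on the cross-section, and in the Dirac case it anticommutes with $c(dr)$. \emph{Eigensections} of $A$, and \emph{zero modes} of $L_F$, are required to lie in $\ell^{q/2}L^2(dV)$. In the Dirac case, $\mu(F)$ is the infimum of $|\lambda|$ over the eigenvalues of $A$ for $C_F$, and again $\mu_j=\inf_{\sF_j}\mu(F)$. The indicial roots of $D$ are the numbers $\lambda_i-\frac{n-1}2$, where $\lambda_i$ are the eigenvalues for $C_Z$.

\begin{theorem}\label{dirac}
An asymptotically conic Dirac operator is Fredholm for the weight $W_\sigma$, for some or equivalently all $p$, if and only if
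\begin{itemize}
\item[(a)] no $D_F$ has a zero mode;
\item[(b)] $|\sigma_j+\frac{m_j-1}2|<\mu_j$ for $0\le j<k$;
\item[(c)] $\delta$ is not an indicial root.
\end{itemize}
Under (a) and (b) the indicial roots are discrete. The index is $\frac12\sgn(\beta_k)\cdot\#\{i:|\lambda_i|<|\beta_k|\}$, where $\beta_k=\delta+\frac{n-1}2$.
\end{theorem}

We prove this together with Theorem~\ref{main}. Say that $\sigma$ is \emph{admissible below $j$} if (a) holds for the fibres of depth $l<j$, and $|\beta_l|<\mu_l$ for $l<j$. Such $\sigma$ form an open convex set which is invariant under $\sigma\mapsto\sigma^*$. If it is nonempty, it contains $\sigma^\circ$.

For a generalized Laplacian $H$, a solution of $Hv=0$ and a real cutoff $\psi$, we have the identity
\begin{equation}\label{ims}
\int\langle H(\psi v),\psi v\rangle\,dV=\int|d\psi|^2|v|^2\,dV .
\end{equation}
If $v\in\ell L^2$ and $\psi=\chi(\varphi-N)$, the right side tends to zero as $N\to\infty$. So if $\sL_F\ge0$, then $\sL_F+t\ell^{-2}$ has no zero mode for $t>0$. Thus admissibility persists when $\sL$ is replaced by $\sL+t\ell^{-2}$ with $t\ge0$.

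We prove the following by induction on $j$, for all spaces and operators at once.
\begin{itemize}
\item[$(I_j)$] If $\sigma$ is admissible below $j$, then no limit of level less than $j$ has a nonzero solution which is $O(W_\sigma)$.
\end{itemize}
In the next three lemmas we assume $(I_j)$, and that $\sigma$ is admissible below $j$. We write $m=m_j$. The cone under consideration is $C_F$ with $F\in\sF_j$ if $j<k$, and $C_Z$ if $j=k$. Its cross-section is denoted by $Y$.

\subsection{The cross-section}
\begin{lemma}\label{link}
The space $L^2(Y)$ has an orthonormal basis of eigensections $\phi_i$ of $A$, whose eigenvalues have no finite accumulation point. Each $\phi_i$ is $O(W_\sigma)$. In the Laplace case $A$ is bounded below, and the $\phi_i$ are the eigensections of its Friedrichs extension.
\end{lemma}
\begin{proof}
We may assume that $Y$ is noncompact. Put $T=A$ in the Laplace case and $T=-c(dr)A$ in the Dirac case, so that $T=T^*$. The product of a limit of $Y$ at infinity with $\RR^{n-m+1}$ is a limit of $Z$ of level less than $j$. On sections which are constant along this Euclidean factor, the limit of $L$ is the limit of $T$. By $(I_j)$ and Lemma~\ref{blow}, $T$ is therefore $W_\sigma$-controlled at infinity. So is $A-\lambda$ for each $\lambda$, since $\lambda$ disappears in the limits.

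For $t>0$, the operator $L+\ii t\ell^{-q}$ on $Z$ is asymptotically conic. It is invertible for $p=2$ and the weight $W_{\sigma^\circ}$, because $P$ is self-adjoint there. By Theorem~\ref{crit}, none of its limits at infinity has a nonzero solution which is $O(W_{\sigma^\circ})$. Hence $T+\ii t\ell^{-q}$ is $W_{\sigma^\circ}$-controlled at infinity on $Y$. By Lemma~\ref{sa}(ii), $\ell^qT$ has index zero on $X^\infty_{W_{\sigma^\circ}}(Y)$. So does $\ell^q(A-\lambda)$, since $\ell\to0$ at infinity in $Y$ and the added term is thus compact.

For real $\lambda$, Lemma~\ref{sa}(i) and Proposition~\ref{allp} now apply to $A-\lambda$. This operator is Fredholm of index zero from its domain in $\ell^{q/2}L^2$ to $\ell^{-q/2}L^2$. Elements of its kernel are $O(W_{\sigma^\circ})$, and hence $O(W_\sigma)$ by Lemma~\ref{shift}(ii). By \eqref{green}, distinct eigenspaces are orthogonal in $L^2(Y)$, so some real $\lambda$ is not an eigenvalue. For this $\lambda$, the inverse of $A-\lambda$ restricts to an injective self-adjoint operator on $L^2(Y)$. It is compact, by Rellich's theorem and because $\ell\to0$. The spectral theorem gives the basis.

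In the Laplace case, all this applies to $\sL+t\ell^{-2}$ for $t\ge0$. By Lemma~\ref{sa}(iii), $A$ is bounded below and its form domain lies in $\ell L^2$. The Friedrichs extension is then contained in the self-adjoint operator just constructed, so the two are equal.
\end{proof}

\subsection{The cones}
\begin{lemma}\label{cone}
(i) Let $j<k$. Then $\RR^d\times C_F$ has no nonzero separated solution which is $O(W_\sigma)$ or $O(W_{\sigma^*})$ if and only if $|\beta_j|<\mu(F)$.

(ii) Let $j=k$. Then $C_Z$ has a nonzero solution which is $O(W_\sigma)$ if and only if $\delta$ is the real part of an indicial root. If neither $\delta_1$ nor $\delta_2$ is such a real part, the dimension of $\sH$ in Theorem~\ref{rel} is the number of indicial roots, with multiplicity, whose real part lies in $(\delta_1,\delta_2)$.
\end{lemma}
\begin{proof}
Let $e^{\ii y\cdot\xi}v$ be a solution with one of these bounds. Limits along which $s_0\to0$ have level less than $j$, and the radial factor of the weight becomes constant on them. On the sets $\{s_0\ge\e\}$, the parameters $\sigma_0,\dots,\sigma_{j-1}$ affect the weight only by bounded factors. So by $(I_j)$ and Lemmas~\ref{blow} and~\ref{shift}(ii), we may change these parameters to any admissible values.

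Choose them with all $\beta_l>0$. By (Q4), $v(r,\cdot)\in L^2(Y)$, so $v$ is determined by its coefficients along the $\phi_i$. The bounds on $v$ and $\phi_i$ allow us to differentiate these coefficients $q$ times under the integral, and to move $A$ across by \eqref{green}. Conversely, by Lemma~\ref{link}, solutions of the resulting ordinary differential equations give solutions on the cone with the required bound along $Y$. It remains to decide which of them are $O(r^{\beta})$, where $\beta=\pm\beta_j$.

\emph{Laplace case.} Let $A\phi=\lambda\phi$, and let $\kappa^2=\lambda+(m-2)^2/4$ with $\Re\kappa\ge0$. Then $f=r^{(m-2)/2}\langle v,\phi\rangle$ satisfies
\[
(r\partial_r)^2f=(\kappa^2+|\xi|^2r^2)f .
\]
For $\xi=0$ the solutions are spanned by $r^{\pm\kappa}$, or by $1$ and $\log r$ if $\kappa=0$. This proves (ii). For $\xi\ne0$, the solutions of polynomial growth are the multiples of $K_\kappa(|\xi|r)$. This function decays exponentially at infinity. At $0$ it is $O(r^{-\Re\kappa}|\log r|)$, and it is comparable to $r^{-\kappa}$ if $\kappa>0$.

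If $|\beta|<\mu(F)$, then every $\kappa$ is real and exceeds $|\beta|$, so no nonzero solution is $O(r^\beta)$. For the lowest eigenvalue we have $\Re\kappa=\mu(F)$. So $r^{-\kappa}$ is $O(r^\beta)$ if $\beta=-\mu(F)$, and $K_\kappa(r)$ is $O(r^\beta)$ if $\beta<-\mu(F)$. This proves (i).

\emph{Dirac case.} Put $f=r^{(m-1)/2}v$. For $\xi=0$, the coefficient of $f$ along $\phi_i$ is a multiple of $r^{\lambda_i}$. This proves (ii), and the case $\xi=0$ of the ``if'' part of (i). For $\xi\ne0$ we may rescale so that $|\xi|=1$. Then
\[
\partial_rf=(r^{-1}A+J)f,\qquad J=\ii\,c(dr)c(\xi),
\]
and $J$ is a self-adjoint involution which anticommutes with $A$. If $A\phi=\lambda\phi$, the coefficients $f_1=\langle f,\phi\rangle$ and $f_2=\langle f,J\phi\rangle$ satisfy
\[
f_1'=\lambda f_1/r+f_2,\qquad f_2'=-\lambda f_2/r+f_1 .
\]
The solutions of polynomial growth are the multiples of $\sqrt r\,(K_{\lambda-1/2}(r),-K_{\lambda+1/2}(r))$. This pair decays exponentially at infinity and has size comparable to $r^{-|\lambda|}$ at $0$. So it is $O(r^\beta)$ exactly when $\beta\le-|\lambda|$. The corresponding section $f_1\phi+f_2J\phi$ solves the equation. It is nonzero if $\lambda\ne0$, and if $\lambda=0$ it is nonzero for at least one of $\pm\xi$. This proves (i).
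\end{proof}

\subsection{The fibres}
\begin{lemma}\label{fibre}
Let $F\in\sF_j$ and $|\beta_j|<\mu(F)$. Then $\RR^d\times F$ has no nonzero separated solution which is $O(W_\sigma)$ if and only if $F$ satisfies (a).
\end{lemma}
\begin{proof}
The fibre $F$ is itself a QAC space of depth $j$. By $(I_j)$, Lemma~\ref{cone}(ii) and Theorem~\ref{crit}, $L_F$ is Fredholm for all weights on the segment from $\sigma$ to $\sigma^\circ$. Its kernel is constant along this segment and independent of $p$. So the nonzero $O(W_\sigma)$ solutions with $\xi=0$ are exactly the zero modes.

If $\xi\ne0$, then $(H+|\xi|^2)v=0$, where $H=\sL_F$ or $D_F^2$. Suppose that $H\ge0$. Since $v$, its derivatives and the volume grow polynomially, \eqref{ims} holds with $\psi=e^{-\e\rho}$. It gives $|\xi|^2\|\psi v\|^2\le C\e^2\|\psi v\|^2$, so $v=0$.

Suppose finally that $\sL_F$ is not nonnegative. The first paragraph applies to $\sL_F+t\ell^{-2}$ for all $t\ge0$. By Lemma~\ref{sa}(iii), the negative spectrum of $\sL_F$ on $L^2(F)$ is therefore discrete, and there is an eigenvalue $-|\xi|^2<0$. Eigensections below the essential spectrum decay exponentially in the $g$-distance \cite{Ag}, and pointwise so because $g$ has bounded geometry. Such an eigensection $v$ is $O(W_\sigma)$, and $e^{\ii y\cdot\xi}v$ is a separated solution.
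\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{dirac}]
Statement $(I_0)$ is empty. Lemmas~\ref{cone}(i), \ref{fibre} and~\ref{sep} show that $(I_j)$ implies $(I_{j+1})$. So all $(I_j)$ hold.

Assume (a) and (b). Then $\sigma$ and $\sigma^*$ are admissible below $k$. Lemma~\ref{link} gives discreteness of the spectrum. The indicial roots are symmetric under $\zeta\mapsto q-n-\zeta$. So by $(I_k)$, Lemma~\ref{cone}(ii) and Theorem~\ref{crit}, $L$ is Fredholm exactly when (c) holds.

Conversely, let $L$ be Fredholm at $\sigma$, and suppose we have shown that $\sigma$ is admissible below some $j<k$. The operator remains Fredholm when $\sigma_j$ is changed slightly. Theorem~\ref{crit} and Lemma~\ref{cone}(i) then give $|\beta_j'|<\mu(F)$ for all $F\in\sF_j$ and all $\beta_j'$ near $\beta_j$. Hence $|\beta_j|<\mu_j$, and Lemma~\ref{fibre} gives (a) for $\sF_j$. By induction, (a) and (b) hold.

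The set defined by (b) is convex, so the kernel and cokernel depend only on $\delta$. Since $L=L^*$, we have $\ind(\delta)=-\ind(q-n-\delta)$. For $\beta_k>0$, Theorem~\ref{rel} and Lemma~\ref{cone}(ii) show that $2\ind(\delta)$ is the number of indicial roots with real part in $(q-n-\delta,\delta)$. This number is $2\#\{i:\lambda_i<\delta(\delta+n-2)\}$ for $\sL$, and $\#\{i:|\lambda_i|<\beta_k\}$ for $D$. The case $\beta_k\le0$ follows from the antisymmetry. The remaining function spaces are covered by \S\ref{spaces}.
\end{proof}

\section{Applications and relation to earlier work}\label{prev}
\subsection{The theorem of Degeratu and Mazzeo}
Let $h=W_\gamma$, where $2\gamma_j+m_j>2$ for all $j\le k$, and let $V=-\Delta h/h$. In the notation of \cite{DM}, $\gamma_k=a/2$ and $\gamma_j=(b_1+\dots+b_{j+1})/2$ for $j<k$. The hypothesis is the strict form of the restriction on $a$ and $b$ made there. Assume for simplicity that no $\sF_j$ is empty, and consider the inequalities
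\begin{equation}\label{box}
2-m_j-\gamma_j<\sigma_j<\gamma_j .
\end{equation}

\begin{corollary}\label{cor:V}
(i) The operator $\Delta+V$ is Fredholm if and only if \eqref{box} holds for all $j<k$ and $\delta$ is not an indicial root. It is invertible if \eqref{box} holds for all $j\le k$.

(ii) Let $\sL=\nabla^*\nabla+\sR$, where $\ell^2\sR$ is tame and $\sR\ge V$ outside a compact set. Then $\sL$, which need not be asymptotically conic, is Fredholm for every $p$ if \eqref{box} holds for all $j\le k$.
\end{corollary}
\begin{proof}
(i) The operator $\Delta+V$ is asymptotically conic. On $Z$ and on each fibre, its quadratic form is $\int h^2|d(u/h)|^2\ge0$. By \eqref{ims}, a zero mode would be a multiple of $h$. But $h\notin\ell L^2$, because $2\gamma_j+m_j>2$. Thus (a) holds, and $Z$ has no zero mode either.

On a cross-section of level $j$, the function $h$ is a positive solution of $Ah=\gamma_j(\gamma_j+m_j-2)h$, and it lies in $\ell L^2$ by (Q4). The same formula for the quadratic form shows that it is a ground state. So $\mu_j=\gamma_j+\frac{m_j-2}2$, and (b) becomes \eqref{box}. If \eqref{box} also holds for $j=k$, the kernel and cokernel are those at $\sigma^\circ$. These consist of zero modes, and so vanish.

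(ii) Let $P_V=\ell^2(\Delta+V)$. Its inverse on $L^2_{W_{\sigma^\circ}}$ preserves positivity, as for any invertible nonnegative Schr\"odinger operator. By Lemma~\ref{shift}(ii), this inverse agrees on compactly supported functions with the inverse on $L^\infty_{W_\sigma}$. By approximation, the latter also preserves positivity. Put $H=P_V^{-1}W_\sigma$. Since $P_VW_\sigma\le CW_\sigma=CP_VH$, we have $H\asymp W_\sigma$. So $H$ is a weight, and $(\Delta+V)H>0$ on every limit.

Suppose that a limit of $\sL$ at infinity has a solution with $\sup|u|/H=1$. After passing to a further limit, we may assume that the supremum is attained. At that point Kato's inequality gives $(\Delta+V)|u|\le0$. Also $(\Delta+V)(H-|u|)\le0$ there, since $H-|u|$ has a zero minimum. Adding these contradicts $(\Delta+V)H>0$. The same argument applies to $\sigma^*$, and Proposition~\ref{suff} completes the proof.
\end{proof}

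The range in \cite{DM} bounds each $\tau_j$ separately, whereas \eqref{box} bounds only the partial sums. So \eqref{box} contains the interior of that range, and is strictly larger when $k\ge2$. By (i), it cannot be enlarged further for $j<k$.

The June 2014 version of \cite{DM} states its inequalities for $\tau$ in non-strict form. Part (i) shows that some of those boundary points must be removed. For example, the scalar Laplacian is not Fredholm at $\tau=0$. At this weight the Schur test in \cite[\S6]{DM} meets an integral $\int dr/r$, which produces a logarithm.

\subsection{The microlocal approaches}
Hintz \cite{Hi} treats what is, in our terms, depth one with a one-dimensional Euclidean factor. He proves that fully elliptic operators are Fredholm, and obtains a relative index formula and full asymptotic expansions. For a model Schr\"odinger operator he also shows that the Fredholm property fails outside the closure of the interval in (b). Theorems~\ref{crit} and~\ref{rel} extend the Fredholm and relative index statements, for differential operators, to all depths and stratum dimensions and all $p$, and they include the converse. They do not give expansions.

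Carvalho, Nistor and Qiao \cite{CNQ} characterize the $L^2$ Fredholm property on a large class of manifolds by the invertibility of limit operators. Here only Liouville theorems have to be checked, and we decide them explicitly. Conlon and Rochon \cite{CR} extend the scalar isomorphism of \cite{DM} to warped QAC metrics. They suggest that a higher depth version of the method of Sz\'ekelyhidi \cite{Sz} might reach weights at which the Laplacian is surjective but not injective. Theorem~\ref{main} reaches all such weights in the unwarped case.

Kottke and Rochon \cite{KR} construct parametrices for Dirac-type operators on the larger class of quasi-fibered boundary manifolds, under hypotheses which exclude certain indicial roots. With a different choice of domain, they also treat operators whose fibres have zero modes, and that part of their work is not contained in ours. Theorems~\ref{main} and~\ref{dirac} show that a change of spaces is unavoidable there. Suppose that some $F\in\sF_j$ has a nonzero $L^2$ harmonic form of degree $s$. Then (a) fails for the Hodge Laplacian of $Z$ in degrees $s,\dots,s+n-m_j$, so \eqref{map} is Fredholm for no weight at all. This happens in degrees $2$, $3$ and $4$ on the QALE resolution of $\mathbb C^3/\mathbb Z_4$, whose fibre is the Eguchi--Hanson space.

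\subsection{Harmonic functions of polynomial growth}
In \cite[\S8]{DM}, the dimension of the space of harmonic functions of given growth is bounded above, using work of Colding--Minicozzi and Li. The index formula determines it.

\begin{corollary}
Suppose that all $m_j>2$. If $\delta>0$ is not an indicial root of $\Delta$, then the harmonic functions on $Z$ which are $O(\rho^\delta)$ form a space of dimension $\#\{i:\lambda_i<\delta(\delta+n-2)\}$.
\end{corollary}
\begin{proof}
Apply Corollary~\ref{cor:V} with $\gamma=0$, taking $2-m_j<\sigma_j<0$ for $j<k$. The cokernel is the kernel at $\sigma^*$. Since $\sigma_k^*<2-n$, it is contained in the kernel at a weight where $\Delta$ is invertible, and so vanishes. Theorem~\ref{main} therefore gives the dimension of the kernel $\sK$. As $\rho^\delta\preceq W_\sigma$, this kernel contains every harmonic function which is $O(\rho^\delta)$. Conversely, $\sK$ is unchanged if we decrease $\delta$ slightly and then take the other $\sigma_j$ close to $0$. The new weight is $O(\rho^\delta)$.
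\end{proof}

Huang \cite{Hu} proved a formula of this kind for manifolds with nonnegative Ricci curvature, maximal volume growth and a unique tangent cone. No curvature sign is needed here.

\begin{table}[ht]
\centering
\begin{tabular}{r|l}
Symbol & Meaning\\ \hline
$\rho_j$, $\ell=\rho_0$ & smoothed distances to the strata; $\rho_j=\rho w_{j+1}$ for $j<k$\\
$\sF_j$, $m_j$ & the fibres of depth $j$ and their dimension; $m_k=n$\\
$W_\sigma$ & $\rho^\delta w^\tau$, where $\sigma_j=\tau_1+\dots+\tau_{j+1}$ and $\sigma_k=\delta$\\
$\beta$, $\sigma^*$, $\sigma^\circ$ & the centred, dual and self-dual weight parameters\\
$P$, $P^\dagger$ & $\ell^qL$ and $\ell^qL^*$\\
$\mm$, $\varphi$ & the measure in (Q4), and an exhaustion as in \eqref{subexp}
\end{tabular}
\caption{Notation}
\end{table}

\end{document}
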